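\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[british]{babel}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{propE}{Proposition E}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\normalfont(\alph*)}}

\def\Chat{\widehat{\mathbb{C}}}
\def\DD{\mathbb{D}}
\def\dD{\partial\mathbb{D}}
\def\HH{\mathcal{H}}
\def\A{\mathcal{A}}
\def\supp{\operatorname{supp}}
\renewcommand{\setminus}{\smallsetminus}

\title{Exceptional sets for universal covering maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi\colon\DD\to\Omega$ be a universal covering of a plane domain of connectivity greater than two, and let $\delta$ be the exponent of convergence of its deck transformation group. We prove that, outside a set of zero $\delta$-dimensional Hausdorff measure, $\pi$ has a limit along every radius whose image tends to $\partial\Omega$, and this limit avoids any given polar set. The points without a radial limit therefore have $\sigma$-finite $\delta$-dimensional measure, which is optimal.

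We also find the exact Hausdorff dimension of the set of points with a prescribed radial limit, and of the set of non-escaping points with a prescribed angular cluster set. No assumption is made on the geometry of $\Omega$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\varphi$ be a Riemann map from $\DD$ onto a simply connected domain. The theorems of Fatou and Riesz describe its radial limits up to a set of zero length, but much more is true. Beurling \cite{Beu40} showed that $\varphi$ has radial limits outside a set of zero logarithmic capacity, and that each value is taken on a set of zero capacity. In particular, these exceptional sets have Hausdorff dimension zero.

Both statements fail for a universal covering $\pi\colon\DD\to\Omega$ of a multiply connected domain. Ferreira and Jov\'e \cite{FJ24} call a point $\zeta\in\dD$ of \emph{escaping} type if the image of its radius tends to $\partial\Omega$, of \emph{bounded} type if this image is relatively compact in $\Omega$, and of \emph{bungee} type otherwise. A component of $\partial\Omega$ is \emph{associated} to $\zeta$ if it meets the angular cluster set $Cl_\A(\pi,\zeta)$. Their Main Theorem \cite[Summary 4.15]{FJ24} identifies the non-escaping points with the non-tangential limit set $\Lambda_{NT}$ of the deck transformation group $\Gamma$, and estimates the cardinality of each class. Every component has at least countably many escaping points associated to it, there are uncountably many points of bounded type, and every countable family of non-isolated components is associated to uncountably many points of bungee type. Combined with Nevanlinna's theorem \cite{Nev70}, it shows that the radial limit $\pi^*$ exists almost everywhere exactly when $\partial\Omega$ has positive capacity \cite[Corollary B]{FJ24}.

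Finer information is usually expressed through the \emph{exponent of convergence}
\[
\delta=\delta(\Gamma)=\inf\Big\{s>0\colon\sum_{\gamma\in\Gamma}(1-|\gamma(0)|^2)^s<\infty\Big\}.
\]
On the one hand, $\Lambda_{NT}$ and the set of points of bounded type have dimension $\delta$ \cite{FM95,BJ97}, and so does the Myrberg limit set \cite{MY25}. The non-escaping geodesics which diverge on average have dimension equal to the entropy at infinity \cite{RV23}. On the other hand, most results on escaping points are lower bounds. Radial limits exist on a set of dimension one when $\partial\Omega$ is infinite \cite{FN98}. Escaping geodesics have dimension one on recurrent surfaces of infinite area \cite{FM01}, a result which Mj and Yang \cite{MY25} extended to amenable surfaces. The closest exact formula that we know of is due to Liu \cite{Liu25}: on a regular cover of a Schottky surface with non-cyclic free covering group, the geodesics which converge to a given point in the boundary of that group have dimension $\delta$.

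The aim of this paper is to find the sharp form of Beurling's theorem for universal coverings, and to replace the cardinality statements above by exact dimensions. Throughout, $\Omega\subset\Chat$ has connectivity greater than two, so that $0<\delta\le1$, and $\Lambda$ is the limit set of $\Gamma$. We write $\HH^s$ and $\dim$ for Hausdorff measure and dimension. A \emph{polar} set is a Borel set of zero logarithmic capacity. Our main result is the following.

\begin{thmA}{\bf (Beurling's theorem for universal coverings)}
Let $\pi\colon\DD\to\Omega$ be a universal covering. Then, the following hold.
\begin{enumerate}
\item The radial limit $\pi^*$ exists at $\HH^\delta$-almost every point of escaping type.
\item If $N\subset\partial\Omega$ is polar, then $\HH^\delta((\pi^*)^{-1}(N))=0$.
\item The set of all points where $\pi^*$ does not exist has dimension $\delta$ and $\sigma$-finite $\HH^\delta$-measure. Its measure is zero if $\sum_\gamma(1-|\gamma(0)|^2)^\delta<\infty$.
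\end{enumerate}
\end{thmA}

For $\delta=1$, items (a) and (b) are classical. Item (c) cannot be improved, since $\HH^\delta(\Lambda_{NT})>0$ when $\Omega$ is finitely connected and has no punctures \cite{Pat76,Sul79}. Notice that Theorem A cannot be obtained by discarding $\Lambda$, which may have positive length even if $\delta$ is very small (see Proposition E).

Next, we turn to the points of bounded and bungee type.

\begin{thmB}{\bf (Dimension of non-escaping points)}
\begin{enumerate}
\item For every $\zeta_0\in\Lambda_{NT}$, the set $\{\zeta\in\dD\colon Cl_\A(\pi,\zeta)=Cl_\A(\pi,\zeta_0)\}$ has dimension $\delta$.
\item Let $\mathcal F$ be a family of components of $\partial\Omega$. The set of points of $\Lambda_{NT}$ whose associated components are exactly the members of $\mathcal F$ has dimension $\delta$ if the union of $\mathcal F$ is closed and every isolated component in $\mathcal F$ is a point. Otherwise, it is empty.
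\end{enumerate}
\end{thmB}

The case $\mathcal F=\emptyset$ is the theorem of \cite{FM95,BJ97}, and the case of the largest possible family follows from \cite{MY25}. In \cite[Summary 4.15(c)]{FJ24}, the components associated to a point of bungee type are stated to be non-isolated. Theorem B shows that punctures have to be allowed as well.

For escaping points the answer is local. Given a domain $V\subset\Omega$, let $\delta(V)$ be the exponent of convergence of the stabiliser in $\Gamma$ of a component of $\pi^{-1}(V)$. A \emph{chain} at $p\in\partial\Omega$ is a sequence $V_1\supset V_2\supset\cdots$, where $V_n$ is a component of the intersection of $\Omega$ with the spherical disk $D(p,1/n)$. We define the \emph{local exponent} as
\[
\delta(p)=\sup\Big\{\lim_{n\to\infty}\delta(V_n)\colon\{V_n\}_n\text{ is a chain at }p\Big\},
\]
with the convention $\sup\emptyset=0$.

\begin{thmC}{\bf (Dimension of the fibres of $\pi^*$)}
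For every non-isolated point $p$ of $\partial\Omega$, we have $\dim(\pi^*)^{-1}(p)=\delta(p)$. More generally, if $N$ is a polar set of such points, then
\[
\dim(\pi^*)^{-1}(N)=\dim\big(\Lambda\cap(\pi^*)^{-1}(N)\big)=\sup_{p\in N}\delta(p).
\]
\end{thmC}

The fibre over an isolated point is countable, so this accounts for all fibres. Given a boundary component $\Sigma$, let $\Lambda_\Sigma$ be the set of escaping points of $\Lambda$ associated to $\Sigma$.

\begin{corD}{\bf (Dimension of escaping limit points)}
If $\Sigma=\{p\}$ is a non-isolated boundary component, then $\dim\Lambda_\Sigma=\delta(p)$. If $N$ is the union of all non-isolated boundary components, then $\dim(\Lambda\setminus\Lambda_{NT})\ge\sup_{p\in N}\delta(p)$, with equality whenever $N$ is polar.
\end{corD}

One would like to have such a formula for every boundary component. Our last result shows that this is impossible: for a non-degenerate component, computing $\dim\Lambda_\Sigma$ includes computing the dimension of an arbitrary nowhere dense compact subset of the circle.

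\begin{propE}{\bf (Non-degenerate components)}
Let $\varepsilon>0$, and let $E\subset\dD$ be non-empty, compact and nowhere dense. There is a universal covering of a domain with exactly one non-isolated boundary component $\Sigma$ such that $\delta\le\varepsilon$, $E\subset\Lambda_\Sigma$ and $\dim(\Lambda\setminus\Gamma(E))\le\varepsilon$. In particular, $\dim\Lambda_\Sigma$ can be any number in $[\varepsilon,1]$.
\end{propE}

We do not determine the dimension of the set of escaping points with a prescribed non-degenerate cluster set, for which we only have the upper bounds of Theorems A and \ref{thm-local}.

\subsection*{Structure of the paper}
Section \ref{sec-prelim} gathers background material. Section \ref{sec-dirichlet} contains the main new ingredient, a theorem on automorphic functions which holds for torsion-free Fuchsian groups in general. Theorem A is deduced from it in Section \ref{sec-radial}. In Section \ref{sec-applications} we prove the remaining results. The lower bounds there adapt the Cantor set constructions of \cite{BJ97,FM01,MY25}.

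\section{Preliminaries}\label{sec-prelim}

We denote by $d$ the hyperbolic distance, of curvature $-1$, in $\DD$ or in $\Omega$. The geodesic arc between $z,y\in\DD$ is $[z,y]$, and $R_\zeta$ is the radius ending at $\zeta\in\dD$. The letters $c,C$ stand for positive constants, and $a\asymp b$ means $ca\le b\le Ca$.

\subsection{Fuchsian groups}
Every $\gamma\in\operatorname{Aut}(\DD)$ satisfies $1-|\gamma(0)|^2\asymp e^{-d(0,\gamma(0))}$ and, for $\zeta\in\dD$,
\begin{equation}\label{eq-derivative}
|\gamma'(\zeta)|=\frac{1-|\gamma(0)|^2}{|\zeta-\gamma^{-1}(0)|^2},\qquad
|\gamma(\zeta)-\gamma(0)|^2=|\gamma'(\zeta)|\,(1-|\gamma(0)|^2).
\end{equation}
We say that a Fuchsian group $G$ \emph{converges at $s$} if $\sum_{\gamma\in G}(1-|\gamma(0)|^2)^s<\infty$. If $G$ is non-elementary, then every orbit in $\Lambda(G)$ is dense in $\Lambda(G)$, and the pairs of fixed points of hyperbolic elements are dense in $\Lambda(G)\times\Lambda(G)$ \cite[Chap.~5]{Bea83}.

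\begin{thm}{\bf (Patterson measure and shadow lemma, {\normalfont\cite{Pat76,Sul79}})}\label{thm-patterson}
There is a probability measure $\nu$ with support $\Lambda$ such that $\nu(\gamma(A))=\int_A|\gamma'|^\delta\,d\nu$ for all $\gamma\in\Gamma$ and all Borel sets $A$. For each large $R$, the arcs $S_R(\gamma)=\{\zeta\colon d(\gamma(0),R_\zeta)<R\}$ have length $\asymp e^{-d(0,\gamma(0))}$ and $\nu$-measure $\asymp e^{-\delta d(0,\gamma(0))}$, uniformly in $\gamma\in\Gamma$.
\end{thm}

\subsection{Cluster sets}
We write $Cl_R(\pi,\zeta)$ for the radial cluster set, and $B(\zeta)=\partial\Omega\cap\overline{\pi(R_\zeta)}$.

\begin{lemma}{\bf (Basic properties of cluster sets)}\label{lem-basic}
\begin{enumerate}
\item For fixed $r$, the spherical diameter of the hyperbolic disk of centre $w$ and radius $r$ tends to zero as $w\to\partial\Omega$. Hence, two subsets of $\Omega$ at finite hyperbolic Hausdorff distance accumulate at the same points of $\partial\Omega$.
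\item A point $\zeta$ is escaping if and only if $\zeta\notin\Lambda_{NT}$. In this case, $Cl_\A(\pi,\zeta)=Cl_R(\pi,\zeta)$ is a connected subset of $\partial\Omega$.
\item If $\zeta\in\Lambda_{NT}$, then $\pi^*(\zeta)$ does not exist and $Cl_\A(\pi,\zeta)=\Omega\cup B(\zeta)$.
\item An isolated non-degenerate component is associated to no point of $\Lambda$. A puncture is associated to only countably many escaping points.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), (b) and the first claim in (c), see \cite[Sect.~2.4, Prop.~4.2, Lemma 4.3 and Theorem A(c)]{FJ24}. If $\zeta\in\Lambda_{NT}$, every orbit of $\Gamma$ in $\DD$ accumulates non-tangentially at $\zeta$, so $\Omega\subset Cl_\A(\pi,\zeta)$. The rest of (c) follows from (a).

An isolated non-degenerate component is surrounded by a closed geodesic which cuts off a funnel, and the lifts of the open funnel miss the convex hull of $\Lambda$. A radius ending in $\Lambda$ stays at bounded distance from this hull, which gives the first part of (d). A radius whose image tends to a puncture eventually stays in a horodisk based at a parabolic fixed point, and so ends at that point.
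\end{proof}

\subsection{Hausdorff measure}
We need the following standard result \cite[Thm.~4.10, Props.~4.11 and 5.1]{Fal03}.

\begin{thm}{\bf (Subsets of finite measure)}\label{thm-frostman}
Let $s>0$. Every Borel subset of $\dD$ of positive $\HH^s$-measure contains a compact set $E$ with $0<\HH^s(E)<\infty$ such that $\mu=\HH^s|_E$ satisfies $\mu(J)\le C|J|^s$ for all arcs $J$. Moreover, $\limsup_{t\to0}t^{-s}\mu\{\xi\colon|\xi-\zeta|\le t\}>0$ for $\mu$-almost every $\zeta$.
\end{thm}

\section{Automorphic functions with finite Dirichlet integral}\label{sec-dirichlet}

In this section, $G$ is a torsion-free Fuchsian group, possibly trivial, $X=\DD/G$, and $0<s\le1$. We identify functions on $X$ with $G$-invariant functions on $\DD$. Gradients, Laplacians and area integrals are taken in the hyperbolic metric.

Let $\eta\colon X\to[0,1]$ be locally Lipschitz, and consider the open sets
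\[
O_0=\{z\in\DD\colon d(z,\{\eta>0\})>1\},\qquad O_1=\{z\in\DD\colon d(z,\{\eta<1\})>1\}.
\]
We say that $\eta$ \emph{oscillates} at $\zeta\in\dD$ if $R_\zeta$ meets both $O_0$ and $O_1$ arbitrarily close to $\zeta$. Such points form a $G_\delta$ set.

\begin{thm}{\bf (Oscillation along radii)}\label{thm-oscillation}
If $G$ converges at $s$ and $\mathcal D(\eta)=\int_X|\nabla\eta|^2<\infty$, then the set of points at which $\eta$ oscillates has zero $\HH^s$-measure.
\end{thm}

For $s=1$, this reflects the convergence of Dirichlet functions along Brownian paths, for which see \cite{ALP99}. For $s<1$ we work, as in \cite{Pat76,Sul87}, with the operator
\[
L=-\Delta-s(1-s).
\]
The difficulty is that the Dirichlet integral is finite on $X$ only, whereas a measure on the exceptional set gives a solution of $Lu=0$ on $\DD$. We descend to $X$ by taking the maximum over each orbit. Unlike the sum, it preserves boundedness.

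\subsection{Two kernels}
The first kernel is
\[
k(z,y)=\Big(\cosh\frac{d(z,y)}2\Big)^{-2s}=\frac{(1-|z|^2)^s(1-|y|^2)^s}{|1-\bar yz|^{2s}}\asymp e^{-sd(z,y)}.
\]
A radial function $f(t)$ has Laplacian $f''+f'\coth t$. Hence, in the variable $z$,
\begin{equation}\label{eq-k}
|\nabla k|\le sk,\qquad Lk=s^2k^{1+1/s}>0.
\end{equation}
The second is the Legendre function $q(t)=Q_{s-1}(\cosh t)$, which satisfies $q''+q'\coth t=s(s-1)q$ for $t>0$. Thus, $z\mapsto q(d(z,y))$ is annihilated by $L$ away from $y$. It is given by Heine's integral \cite[Sect.~7.4]{Leb72},
\[
q(t)=\int_0^\infty(\cosh t+\sinh t\cosh x)^{-s}\,dx.
\]
Since $\sinh t+\cosh t\cosh x\ge\cosh t+\sinh t\cosh x$, we obtain
\begin{equation}\label{eq-q}
-q'(t)\ge s\,q(t)\quad(t>0),\qquad q(t)\asymp e^{-st}\quad(t\ge1).
\end{equation}
We shall also use that $\rho(z,y)=|1-\bar yz|$ is symmetric and satisfies
\begin{equation}\label{eq-rho}
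\rho(x,y)\le\rho(x,z)+\rho(z,y),\qquad|\zeta-z|\le2\rho(z,r\zeta),
\end{equation}
for $x,y,z\in\DD$, $\zeta\in\dD$ and $0\le r\le1$. The first inequality follows from $|x-z|\le\rho(x,z)$, and the second from $1-r\le\rho(z,r\zeta)$.

\subsection{An energy inequality}
By a \emph{weight} we mean a positive function $\Phi\in C^2(X)$ such that $L\Phi\ge0$ and $|\nabla\Phi|\le s\Phi$. The next proof is based on the classical Picone identity. The gradient bounds on $\Phi$ and $q$ control the error at infinity, also when $s\le1/2$ and the kernels are not square integrable.

\begin{lemma}{\bf (Energy inequality)}\label{lem-energy}
Let $\tau\ne0$ be a finite positive measure with compact support $Z\subset O_0$, and let $v(z)=\int q(d(z,y))\,d\tau(y)$. Assume that $v\le1$ on $\{\eta>0\}$, and put $h=\sup_{\gamma\in G}v\circ\gamma$. Then, for every weight $\Phi$,
\[
\int_{X\cap\{\eta>0\}}\eta^2h^2\,\frac{L\Phi}{\Phi}\le\mathcal D(\eta).
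\]
\end{lemma}
\begin{proof}
Let $X'$ be the complement in $X$ of the projection of $Z$. Since $v>0$ and $v(z)\to0$ as $|z|\to1$, the function $h$ is, locally on $X'$, the maximum of finitely many solutions $v\circ\gamma$. Hence, $h$ is locally Lipschitz and $Lh\le0$ weakly on $X'$. Moreover, $h\le1$ where $\eta>0$.

For $\varepsilon>0$, the function $\phi=\eta^2(h-\varepsilon)_+$ is Lipschitz, with compact support in $X'$. Test the inequality $Lh\le0$ against $\phi$, test $L\Phi$ against $\phi h/\Phi$, and subtract. The terms containing $s(1-s)$ cancel. With $b=\nabla\Phi/\Phi$ and $Y=\nabla h-hb$, we get
\begin{equation}\label{eq-picone}
\int_X\phi h\,\frac{L\Phi}\Phi\le-\int_XY\cdot(\nabla\phi-\phi b).
\end{equation}
On $\{h>\varepsilon\}$ we have $\nabla\phi-\phi b=2\eta(h-\varepsilon)\nabla\eta+\eta^2(Y+\varepsilon b)$, and so
\[
Y\cdot(\nabla\phi-\phi b)=\Big(1-\frac\varepsilon h\Big)\big(2\eta h\,Y\cdot\nabla\eta+\eta^2|Y|^2\big)+\frac\varepsilon h\,\eta^2\,Y\cdot\nabla h.
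\]
The first term vanishes where $\eta=0$, and elsewhere it is at least $-h^2|\nabla\eta|^2\ge-|\nabla\eta|^2$. For the second, $|b|\le s$ gives
\[
Y\cdot\nabla h\ge|\nabla h|\,(|\nabla h|-sh)\ge-sh\,(sh-|\nabla h|)_+.
\]
At almost every point of $X'$, the pair $(h,|\nabla h|)$ equals the value of $(v,|\nabla v|)$ at one of its preimages. Therefore, \eqref{eq-picone} yields
\begin{equation}\label{eq-epsilon}
\int_X\eta^2(h-\varepsilon)_+h\,\frac{L\Phi}\Phi\le\mathcal D(\eta)+\varepsilon s\int_{\DD\cap\{\eta>0\}}(sv-|\nabla v|)_+.
\end{equation}

We claim that the last integral is finite. Its integrand is bounded, so we only need to consider large $r=d(0,z)$. For $y\in Z$, the triangle with vertices $0,y,z$ has angle $O(e^{-r})$ at $z$, by the law of sines. The radial derivative $\partial_rd(z,y)$ is the cosine of this angle. By \eqref{eq-q},
\[
|\nabla v|\ge-\partial_rv\ge s(1-Ce^{-2r})v.
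\]
The integrand is thus $O(e^{-2r})$, while the circle of radius $r$ has length $O(e^r)$. This proves the claim, and we conclude by letting $\varepsilon\to0$ in \eqref{eq-epsilon}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-oscillation}}
Suppose that the statement fails, and take $E$ and $\mu$ as in Theorem \ref{thm-frostman}, with $\eta$ oscillating at every point of $E$. Define
\[
P(z)=\int_E\frac{d\mu(\zeta)}{|\zeta-z|^{2s}},\qquad u(z)=(1-|z|^2)^sP(z),\qquad u^\#=\sup_{\gamma\in G}u\circ\gamma.
\]
Splitting $E$ into the sets where $|\zeta-z|\asymp2^j(1-|z|)$ gives $u\le C\sum_{j\ge0}2^{-js}$, so $u$ is bounded. As $u$ is an integral of $s$-th powers of Poisson kernels, $|\nabla u|\le su$. The last assertion of Theorem \ref{thm-frostman} gives
\begin{equation}\label{eq-unbounded}
\sup_{0\le r<1}P(r\zeta)=\infty\quad\text{for $\mu$-almost every }\zeta.
\end{equation}

\smallskip\noindent\emph{Step 1. There is a constant $C_0$ such that, for every weight $\Phi$,}
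\begin{equation}\label{eq-uniform}
\int_X(u^\#)^2\,\frac{L\Phi}\Phi\le C_0.
\end{equation}
Since $O_0$ is open and $E$ is compact, for each $n$ there is a Borel function $r_n\colon E\to(1-1/n,1)$, taking finitely many values, such that the points $y_n(\zeta)=r_n(\zeta)\zeta$ lie in a compact subset of $O_0$. Put
\[
v_n(z)=\int_E\frac{q(d(z,y_n(\zeta)))}{(1-r_n(\zeta)^2)^s}\,d\mu(\zeta).
\]
If $\eta(z)>0$, then $d(z,y_n(\zeta))>1$. So, by \eqref{eq-q},
\[
v_n(z)\asymp(1-|z|^2)^s\int_E\frac{d\mu(\zeta)}{\rho(z,y_n(\zeta))^{2s}},
\]
with constants depending only on $s$. Hence, on $\{\eta>0\}$ we have $v_n\le Cu$ by \eqref{eq-rho}, and $\liminf_nv_n\ge cu$. We apply Lemma \ref{lem-energy} to $v_n/(C\sup u)$ and let $n\to\infty$. By Fatou's lemma,
\[
\int_X\eta^2(u^\#)^2\,\frac{L\Phi}\Phi\le C\,\mathcal D(\eta),
\]
with $C$ independent of $\Phi$. The same holds for $1-\eta$, using $O_1$ in place of $O_0$. As $\eta^2+(1-\eta)^2\ge1/2$, we get \eqref{eq-uniform}.

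\smallskip\noindent\emph{Step 2. For each $T>\mu(E)$ there is a positive measure $a_T$ on $\DD$ such that, writing $w_T(z)=\int k(z,y)\,da_T(y)$,}
\begin{equation}\label{eq-test}
\int u\,da_T=\mu(E),\qquad w_T(z)\le36^sk(z,0),\qquad\lim_{T\to\infty}w_T(z)=0\quad(z\in\DD).
\end{equation}
Note that $P(0)=\mu(E)$. By \eqref{eq-unbounded}, for almost every $\zeta$ there is a first point $y(\zeta)$ of $R_\zeta$ at which $P=T$, and it depends measurably on $\zeta$. Let $\alpha$ be the image of $\mu/T$ under $\zeta\mapsto y(\zeta)$, and put $da_T(y)=(1-|y|^2)^{-s}d\alpha(y)$. Then, $\int u\,da_T=\int P\,d\alpha=\mu(E)$, and
\[
\frac{w_T(z)}{k(z,0)}=\frac1T\int_E\frac{d\mu(\zeta)}{\rho(z,y(\zeta))^{2s}}.
\]
The limit in \eqref{eq-test} follows, because $\rho(z,\cdot)\ge1-|z|$.

For the uniform bound we use the nearest point argument from the maximum principle for Riesz potentials. Fix $z$, and choose $y_0=y(\zeta_0)$ with $\rho(z,y_0)\le2\inf_\zeta\rho(z,y(\zeta))$. By \eqref{eq-rho},
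\[
|\zeta-y_0|\le2\rho(y_0,y(\zeta))\le6\rho(z,y(\zeta)).
\]
Hence, $w_T(z)/k(z,0)\le36^sP(y_0)/T=36^s$.

\smallskip\noindent\emph{Step 3. Conclusion.}
Let $\Phi=\sum_{\gamma\in G}w_T\circ\gamma$. This series converges locally uniformly, by \eqref{eq-test} and because $G$ converges at $s$. The derivatives of $k(\cdot,y)$ of each order are bounded by a constant multiple of $k(\cdot,y)$, so we may differentiate under the sum and the integral. By \eqref{eq-k}, $\Phi$ is a weight. Unfolding the integral in \eqref{eq-uniform}, we find
\[
C_0\ge\int_\DD\frac{u^2}\Phi\,Lw_T=s^2\int\Big(\int_\DD\frac{u^2}\Phi\,k(\cdot,y)^{1+1/s}\Big)da_T(y)\ge c\int\frac{u^2}\Phi\,da_T.
\]
In the last step we restricted the inner integral to the hyperbolic disk of centre $y$ and radius one, on which $u$ and $\Phi$ differ from their values at $y$ by a factor of at most $e^s$. In particular, $c$ depends only on $s$.

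Next, by \eqref{eq-test} and the invariance and symmetry of $k$,
\[
\int\Phi\,da_T\le36^s\sum_{\gamma\in G}\int k(\gamma(y),0)\,da_T(y)=36^s\sum_{\gamma\in G}w_T(\gamma^{-1}(0)).
\]
The Cauchy--Schwarz inequality now gives
\[
\mu(E)^2=\Big(\int u\,da_T\Big)^2\le\int\frac{u^2}\Phi\,da_T\int\Phi\,da_T\le C\sum_{\gamma\in G}w_T(\gamma(0)),
\]
with $C$ independent of $T$. Each term of the last sum tends to zero as $T\to\infty$, and is at most $36^s(1-|\gamma(0)|^2)^s$. By dominated convergence, $\mu(E)=0$, a contradiction.\qed

\section{Radial limits of the universal covering}\label{sec-radial}

We first prove a local form of Theorem A. Let $U\subset\Chat$ be open, let $W$ be a component of $\pi^{-1}(U)$, and let $\Gamma_W$ be its stabiliser in $\Gamma$. Denote by $\mathcal E(U,W)$ the Borel set of escaping points $\zeta$ such that $R_\zeta$ eventually lies in $W$ and $Cl_R(\pi,\zeta)\subset U$.

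\begin{thm}{\bf (Local Beurling theorem)}\label{thm-local}
Assume that $\Gamma_W$ converges at $s\in(0,1]$, and let $N\subset\partial\Omega$ be polar. Then, for $\HH^s$-almost every $\zeta\in\mathcal E(U,W)$, the radial limit $\pi^*(\zeta)$ exists and does not belong to $N$.
\end{thm}
\begin{proof}
Let $f\colon\Omega\to[0,1]$ be locally Lipschitz, with finite Dirichlet integral, and equal to zero outside a compact subset of $U$. Define $\eta_f=f\circ\pi$ on $W$, and $\eta_f=0$ on $\DD\setminus W$. Since $\pi(\DD\cap\partial W)\subset\partial U$, this function is locally Lipschitz, and it is $\Gamma_W$-invariant. The map $\pi$ identifies $W/\Gamma_W$ conformally with a subdomain of $\Omega$. By conformal invariance, $\eta_f$ has finite Dirichlet integral on $\DD/\Gamma_W$. So, by Theorem \ref{thm-oscillation}, $\eta_f$ oscillates only on an $\HH^s$-null set.

First, let $B_0,B_1\subset U$ be disjoint closed disks. Choose a Lipschitz function $f\colon\Chat\to[0,1]$, compactly supported in $U$, with $f=0$ on $B_0$ and $f=1$ on $B_1$. Suppose that $\zeta\in\mathcal E(U,W)$ and that $Cl_R(\pi,\zeta)$ meets the interiors of both disks. By Lemma \ref{lem-basic}(a), for $i=0,1$ there are points of $R_\zeta$, arbitrarily close to $\zeta$, whose hyperbolic disks of radius two are mapped into $B_i$. These hyperbolic disks lie in $W$, by connectedness, so $\eta_f$ oscillates at $\zeta$. Countably many pairs $B_0,B_1$ account for all cluster sets with more than one point. Hence, $\pi^*$ exists $\HH^s$-almost everywhere in $\mathcal E(U,W)$.

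Next, suppose that $\mathcal E(U,W)\cap(\pi^*)^{-1}(N)$ has positive $\HH^s$-measure. By Theorem \ref{thm-frostman} and Egorov's theorem, it contains a compact set $E$ of positive measure on which $\pi^*$ is continuous. Then, $K=\pi^*(E)$ is a compact polar subset of $U\cap\partial\Omega$. Every neighbourhood of $K$ therefore supports a Lipschitz function with values in $[0,1]$, equal to one near $K$, and with arbitrarily small Dirichlet integral.

We choose such functions $f_j$ inductively, with $\supp f_1\subset U$, with supports shrinking to $K$, and with Dirichlet integrals at most $4^{-j}$. By Lemma \ref{lem-basic}(a), we can also arrange that
\[
d\big(\Omega\cap\{f_j<1\},\ \Omega\cap\supp f_{j+1}\big)>4.
\]
The sum $f=\sum_{j\ge1}(-1)^{j+1}f_j$ is locally finite in $\Omega$, takes values in $[0,1]$, and has finite Dirichlet integral.

Let $\zeta\in E$. For every large $j$, the curve $\pi(R_\zeta)$ runs from $\{f_j<1\}$ to $\supp f_{j+1}$. So there is $z_j\in R_\zeta$ such that $\pi(z_j)$ is at distance exactly two from $\Omega\cap\{f_j<1\}$. On the hyperbolic disk of centre $\pi(z_j)$ and radius two, $f$ equals one if $j$ is odd, and zero if $j$ is even. Moreover, $z_j\to\zeta$, because $\pi(z_j)$ approaches $K$. Thus, $\eta_f$ oscillates at every point of $E$, a contradiction.
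\end{proof}

The group $\Gamma$ need not converge at $\delta$. We get around this by an argument going back to Dal'bo, Otal and Peign\'e \cite{DOP00}.

\begin{lemma}{\bf (Convergence at the critical exponent)}\label{lem-convergence}
There is a closed geodesic $\sigma\subset\Omega$ such that $\Gamma_W$ converges at $\delta$ for every component $W$ of $\pi^{-1}(\Chat\setminus\sigma)$.
\end{lemma}
\begin{proof}
Take a hyperbolic element of $\Gamma$ whose fixed points divide $\dD$ into two open arcs which both meet $\Lambda$, and let $\sigma$ be the projection of its axis. Each $W$ lies on one side of this axis, so one of the two arcs misses $\Lambda(\Gamma_W)$. It contains a closed arc $J$ with $\nu(J)>0$. As $\Gamma_W$ acts properly discontinuously on $\dD\setminus\Lambda(\Gamma_W)$, the arcs $\gamma(J)$, $\gamma\in\Gamma_W$, have bounded overlap. By \eqref{eq-derivative} and Theorem \ref{thm-patterson},
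\[
4^{-\delta}\nu(J)\sum_{\gamma\in\Gamma_W}(1-|\gamma(0)|^2)^\delta\le\sum_{\gamma\in\Gamma_W}\nu(\gamma(J))<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $U=\Chat\setminus\sigma$, with $\sigma$ as in Lemma \ref{lem-convergence}. Every escaping point belongs to one of the countably many sets $\mathcal E(U,W)$. Hence, (a) and (b) follow from Theorem \ref{thm-local} with $s=\delta$.

By (a) and Lemma \ref{lem-basic}, the set in (c) is the union of $\Lambda_{NT}$ and an $\HH^\delta$-null set. What we need about $\Lambda_{NT}$ is known, and we recall the argument. It is the union over large integers $R$ of the sets $\Lambda_R$ of points lying in infinitely many arcs $S_R(\gamma)$. By Theorem \ref{thm-patterson}, each point of $\Lambda_R$ lies in arbitrarily short arcs $J$ with $|J|^\delta\le C_R\,\nu(J)$. Vitali's covering lemma gives $\HH^\delta(\Lambda_R)<\infty$. If $\Gamma$ converges at $\delta$, then $\sum_\gamma|S_R(\gamma)|^\delta<\infty$, so $\HH^\delta(\Lambda_R)=0$. Finally, $\dim\Lambda_{NT}\ge\delta$ by \cite{BJ97}, or by Proposition \ref{prop-excursions} below.
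\end{proof}

\section{Applications}\label{sec-applications}

\subsection{Cantor sets of prescribed itineraries}
As in \cite{FM01,MY25}, we alternate long blocks of freely chosen loops, which produce dimension, with single prescribed moves, which determine the cluster set.

Let $G\subset\Gamma$ be a non-elementary subgroup. A pair of closed arcs $I\subset\operatorname{int}I'$ is \emph{adapted} to $G$ if $I'$ is shorter than a half circle, $\operatorname{int}I$ meets $\Lambda(G)$, and $\Lambda(G)\not\subset I'$. Such pairs always exist. The next lemma is a version of the construction in \cite{BJ97}.

\begin{lemma}{\bf (Contracting systems)}\label{lem-ifs}
Let $(I,I')$ be adapted to $G$.
\begin{enumerate}
\item There is a finite set $F\subset G$ with the following property. For all but finitely many $\gamma\in G$, there are $a,b\in F$ such that $g=a\gamma b$ maps $I'$ into $I$, and $|g'|\asymp e^{-d(0,\gamma(0))}$ on $I'$, uniformly in $\gamma$.
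\item If $0<s<\delta(G)$, there is a finite set $S\subset G$ such that the arcs $g(I')$, $g\in S$, are pairwise disjoint and contained in $I$, $\sup_{I'}|g'|\le1/2$ for $g\in S$, and $\sum_{g\in S}\inf_{I'}|g'|^s\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since orbits are dense in the compact set $\Lambda(G)$, we can find $\kappa>0$ and a finite set $F$ such that, for each $\xi\in\Lambda(G)$, some $a\in F$ maps $\{\zeta\in\dD\colon|\zeta-\xi|<\kappa\}$ into $I$, and some $b\in F$ has $b(I')$ at distance at least $\kappa$ from $\xi$. For all but finitely many $\gamma$, the points $\gamma(0)$ and $\gamma^{-1}(0)$ are within $\kappa/2$ of points $\xi$ and $\xi'$ of $\Lambda(G)$. Choose $a$ for $\xi$, and $b$ for $\xi'$. By \eqref{eq-derivative}, both $|\gamma'|$ and $|\gamma-\gamma(0)|$ are $\asymp e^{-d(0,\gamma(0))}$ on $b(I')$. This gives (a).

For (b), let $s<s'<\delta(G)$. For infinitely many $n$, at least $e^{s'n}$ elements $\gamma$ satisfy $n\le d(0,\gamma(0))<n+1$. By (a), they give at least $ce^{s'n}$ distinct elements $g$, with $1-|g(0)|\asymp e^{-n}$ and with $|g'|\asymp|g-g(0)|\asymp e^{-n}$ on $I'$. If two of the arcs $g(I')$ meet, the corresponding points $g(0)$ are at bounded hyperbolic distance. By discreteness, each arc meets boundedly many others. So there is a disjoint subfamily with $\sum\inf_{I'}|g'|^s\ge ce^{(s'-s)n}$, and it suffices to take $n$ large.
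\end{proof}

Suppose now that, for a fixed $s$ and each $n\ge1$, we have a subgroup $G_n$, an adapted pair $(I_n,I_n')$, a set $S_n$ as in Lemma \ref{lem-ifs}(b), and $t_n\in\Gamma$ with $t_n(I_{n+1})\subset I_n$. Given positive integers $M_n$, an \emph{itinerary} is an infinite word consisting of $M_1$ letters from $S_1$, then $t_1$, then $M_2$ letters from $S_2$, then $t_2$, and so on. We regard an initial subword $w=g_1\cdots g_k$ as the map $g_1\circ\cdots\circ g_k$, and say that it is of \emph{stage $n$} if the next letter belongs to the $n$-th block or is $t_n$. The arcs $w(I_n)$ are nested along each itinerary, and for $n\ge2$,
\begin{equation}\label{eq-length}
|w(I_n)|\le2^{-M_{n-1}}|I_n|\prod_{j<n}\sup_{\dD}|t_j'|.
\end{equation}

\begin{lemma}{\bf (Dimension of the Cantor set)}\label{lem-cantor}
If the $M_n$ grow fast enough, the arcs along each itinerary shrink to a point, and the set $E$ of these points satisfies $E\subset\Lambda$ and $\dim E\ge s$.
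\end{lemma}
\begin{proof}
The arcs shrink by \eqref{eq-length}, and all of them meet $\Lambda$. Let $\omega(g)=\inf_{I_n}|g'|$ for $g\in S_n$, let $\omega(t_n)=\inf_{I_{n+1}}|t_n'|$, and extend $\omega$ multiplicatively to words. Choose the letters from each $S_n$ independently, with probabilities proportional to $\omega(g)^s$. These probabilities are at most $\omega(g)^s/2$. We obtain a non-atomic probability measure $m$ on $E$.

Let $J$ be an arc containing at least two points of $E$, and let $w$, of stage $n$, be the longest initial word common to the itineraries of all points of $J\cap E$. Two of these itineraries differ in the next letter. So $|J|\ge c_n\omega(w)$, where $c_n>0$ is the smallest gap between the arcs $g(I_n)$, $g\in S_n$. Hence, with $M_0=0$,
\[
m(J)\le2^{-M_{n-1}}\omega(w)^s\prod_{j<n}\omega(t_j)^{-s}\le2^{-M_{n-1}}c_n^{-s}\,|J|^s\prod_{j<n}\omega(t_j)^{-s}.
\]
If the $M_n$ grow fast enough, this is at most $C|J|^s$ for all $n$. The mass distribution principle gives $\dim E\ge s$.
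\end{proof}

\subsection{Points of bounded and bungee type}
For $\Theta\subset\Gamma$, let $B(\Theta)$ be the set of points of $\partial\Omega$ in the closure of $\bigcup_{\gamma\in\Theta}\pi([0,\gamma(0)])$.

\begin{prop}{\bf (Prescribed excursions)}\label{prop-excursions}
For every infinite $\Theta\subset\Gamma$, the set $\{\zeta\in\Lambda_{NT}\colon B(\zeta)=B(\Theta)\}$ has dimension $\delta$.
\end{prop}
\begin{proof}
The upper bound holds because $\HH^\delta$ is $\sigma$-finite on $\Lambda_{NT}$. Let $0<s<\delta$. We use, at every stage, the same pair $(I,I')$ adapted to $\Gamma$ and the same set $S$. After removing finitely many elements, which does not change $B(\Theta)$, write $\Theta=\{\gamma_n\}_n$, and let $t_n=a_n\gamma_nb_n$ be given by Lemma \ref{lem-ifs}(a). By Lemma \ref{lem-cantor}, it is enough to prove that each $\zeta\in E$ lies in $\Lambda_{NT}$ and has $B(\zeta)=B(\Theta)$.

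Let $w_k=g_1\cdots g_k$ be the initial words of the itinerary of $\zeta$, and let $H$ be the closed hyperbolic half-plane spanned by $I'$. Every letter maps $H$ into itself, and $0\notin H$. Therefore, $w_k^{-1}(R_\zeta)$ is a geodesic from a point of $\DD\setminus H$ to a point of $I$. These two sets have disjoint closures in $\overline\DD$, so all such geodesics pass within a fixed distance $R$ of $0$. Thus, there are points $z_k\in R_\zeta$ with $z_0=0$ and $d(z_k,w_k(0))\le R$. They tend to $\zeta$, because $|w_k(I)|\to0$. In particular, $\zeta\in\Lambda_{NT}$.

The arcs $[z_k,z_{k+1}]$ cover $R_\zeta$, and each is within Hausdorff distance $R$ of $w_k([0,g_{k+1}(0)])$. As $S$ is finite, $\pi(R_\zeta)$ is at finite Hausdorff distance from $\bigcup_n\pi([0,t_n(0)])$. Finally,
\[
\pi([0,t_n(0)])=\pi([a_n^{-1}(0),\gamma_nb_n(0)])
\]
is at uniformly bounded Hausdorff distance from $\pi([0,\gamma_n(0)])$, since $F$ is finite. Lemma \ref{lem-basic}(a) gives $B(\zeta)=B(\Theta)$.
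\end{proof}

\begin{proof}[Proof of Theorem B]
For (a), take $\Theta=\{\gamma_n\}_n$ with $\gamma_n(0)\to\zeta_0$ at bounded distance from $R_{\zeta_0}$. Then, $\bigcup_n[0,\gamma_n(0)]$ is at finite Hausdorff distance from $R_{\zeta_0}$, so $B(\Theta)=B(\zeta_0)$. The claim follows from Proposition \ref{prop-excursions} and Lemma \ref{lem-basic}.

For (b), recall that the union of the components of $\partial\Omega$ which meet a given compact set is closed. Together with Lemma \ref{lem-basic}(d), this shows that the conditions on $\mathcal F$ are necessary. Assume that they hold. By Proposition \ref{prop-excursions}, it suffices to find an infinite $\Theta$ such that $B(\Theta)$ meets exactly the components in $\mathcal F$. If $\mathcal F=\emptyset$, take the powers of a hyperbolic element. Otherwise, choose a sequence $\Sigma_j\in\mathcal F$ in which each term is repeated infinitely often, and whose union is dense in that of $\mathcal F$. We define closed curves $c_j$ as follows; distances to boundary components are spherical.

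If $\Sigma_j$ is a puncture, $c_j$ is a horocycle of length less than one, lying within $1/j$ of $\Sigma_j$ and separating it from $\pi(0)$. If $\Sigma_j$ is non-isolated, pick another component $\Sigma_j'$ at distance less than $1/j$ from it. Take a Jordan curve $\sigma_j\subset\Omega$, lying within $1/j$ of $\Sigma_j$, which separates $\Sigma_j$ from $\Sigma_j'$ and from a third component. It is freely homotopic to a simple closed geodesic, which we take as $c_j$. Since $c_j$ also separates $\Sigma_j$ from $\Sigma_j'$, it passes within $1/j$ of $\Sigma_j$.

Let $\beta_j$ be a shortest path from $\pi(0)$ to $c_j$. Consider the loop which follows $\beta_j$, winds around $c_j$ the least number of times needed to cover a length of at least one, and returns along $\beta_j$. Its lift from $0$ ends at $\gamma_j(0)$ for some $\gamma_j\in\Gamma$. This lift consists of two geodesic arcs perpendicular to a middle arc. The latter is either a geodesic of length at least one, or an arc of horocycle of length between one and two which is met from outside. In both cases the lift is a quasi-geodesic with universal constants, so it is at uniformly bounded Hausdorff distance from $[0,\gamma_j(0)]$.

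Hence, for $\Theta=\{\gamma_j\}_j$, the set $B(\Theta)$ consists of the points of $\partial\Omega$ in the closure of $\bigcup_j(\beta_j\cup c_j)$. It meets every $\Sigma_j$, and therefore every member of $\mathcal F$. In particular, $\Theta$ is infinite.

Now let $\Sigma\notin\mathcal F$. Choose a Jordan domain $D\supset\Sigma$, with $\partial D\subset\Omega$, whose closure misses $\pi(0)$ and all members of $\mathcal F$. We claim that the sets $c_j\cap\overline D$ lie in a single compact set $K\subset\Omega$. For large $j$, the horocycles $c_j$, the curves $\sigma_j$ and the components $\Sigma_j'$ miss $\overline D$, so only the geodesics $c_j$ matter. If $D\cap\partial\Omega$ is a puncture, the claim holds because simple closed geodesics avoid a fixed neighbourhood of each cusp \cite[Sect.~4.4]{Bus92}. Otherwise, $\partial D$ is homotopic to a simple closed geodesic, which bounds a Jordan domain $D^*$ with $D^*\cap\partial\Omega=D\cap\partial\Omega$. Disjoint simple closed curves have disjoint or equal geodesic representatives \cite[Sect.~1.6]{Bus92}. So, for large $j$, the curve $c_j$ does not cross $\partial D^*$. It cannot lie in $D^*$, since it separates $\Sigma_j$ from $\Sigma_j'$. As $\overline\Omega\cap\overline D\setminus D^*$ is a compact subset of $\Omega$, the claim follows.

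Each component of $\beta_j\cap D$ is a shortest path between points of the compact set $K\cup\partial D$, and so stays in a fixed compact subset of $\Omega$. Hence, $B(\Theta)\cap\Sigma=\emptyset$, as required.
\end{proof}

\subsection{Points with a prescribed radial limit}

\begin{proof}[Proof of Theorem C]
We start with the upper bound, which is trivial if $\sup_N\delta(p)=1$. Let $\sup_N\delta(p)<s\le1$, and let $\pi^*(\zeta)=p\in N$. The tails of $\pi(R_\zeta)$ determine a chain $\{V_n\}_n$ at $p$, and $\delta(V_n)<s$ for some $n$. Choose $U$ in a fixed countable basis of $\Chat$ with $p\in U\subset D(p,1/n)$, and let $W$ be the component of $\pi^{-1}(U)$ containing a tail of $R_\zeta$. Then, $\Gamma_W$ stabilises the component of $\pi^{-1}(V_n)$ containing $W$, so it converges at $s$. Thus, $(\pi^*)^{-1}(N)$ is covered by countably many sets $\mathcal E(U,W)$ to which Theorem \ref{thm-local} applies. It follows that $\HH^s((\pi^*)^{-1}(N))=0$.

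For the lower bound, let $p\in N$ and $0<s<\delta(p)$. Take a chain at $p$ with $\delta(V_n)>s$ for all $n$. Choose nested components $W_n$ of $\pi^{-1}(V_n)$, with stabilisers $G_1\supset G_2\supset\cdots$.

We check that these groups are non-elementary. Otherwise, having positive exponent, they would eventually be cyclic and parabolic, with a common fixed point. Then every $V_n$ would contain a loop homotopic to a non-zero multiple of a small loop around a fixed puncture $p'$. Here $p'\ne p$, since $p$ is not isolated. Given $p''\in\partial\Omega\setminus\{p,p'\}$, such a loop is not contractible in $\Chat\setminus\{p',p''\}$. This is absurd once $D(p,1/n)$ omits $p'$ and $p''$.

Choose pairs $(I_n,I_n')$ adapted to $G_n$, and sets $S_n\subset G_n$ as in Lemma \ref{lem-ifs}(b). Since $\Lambda(G_{n+1})\subset\Lambda(G_n)$, some hyperbolic element of $G_n$ has its attracting fixed point in $\operatorname{int}I_n$ and its repelling fixed point outside $I_{n+1}$. A high power $t_n$ of it maps $I_{n+1}$ into $I_n$.

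Fix $x_n\in W_n$. Join $x_n$ by arcs in $W_n$ to the points $g(x_n)$, $g\in S_n$, and to $t_n(x_{n+1})$. The union $K_n$ of these arcs is compact, so it lies within a finite hyperbolic distance of the geodesic spanned by $I_n$. Hence, there is a constant $C_n$, independent of the numbers $M_j$, such that
\[
\operatorname{diam}\big(w(K_n)\cup w(I_n)\big)\le C_n|w(I_n)|
\]
for every word $w$ of stage $n$, where the diameter is Euclidean. By \eqref{eq-length}, we can choose the $M_j$ in Lemma \ref{lem-cantor} so that this is at most $1/n$ for $n\ge2$.

Let $\zeta\in E$. For each initial word $w$ of its itinerary, of stage $n$, take the image under $w$ of the arc in $K_n$ corresponding to the next letter. These images join up to a curve in $\DD$, which lands at $\zeta$ by the last estimate. The pieces of stage $n$ are mapped by $\pi$ into $V_n$, so $\pi$ tends to $p$ along this curve. By the Lehto--Virtanen theorem \cite[Sect.~4.1]{Pom92}, a meromorphic function which omits three values and has a limit along a curve landing at $\zeta$ has the same radial limit at $\zeta$. Therefore, $E\subset\Lambda\cap(\pi^*)^{-1}(p)$, and $\dim E\ge s$.
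\end{proof}

\begin{proof}[Proof of Corollary D]
If $\Sigma=\{p\}$, then $\Lambda_\Sigma=\Lambda\cap(\pi^*)^{-1}(p)$. So the first claim and the inequality follow from Theorem C. If $N$ is polar, all its components are points. Then, by Lemma \ref{lem-basic}(b) and (d), the set $\Lambda\setminus\Lambda_{NT}$ is the union of $\Lambda\cap(\pi^*)^{-1}(N)$ and a countable set, and Theorem C gives the equality.
\end{proof}

\subsection{A boundary component with prescribed dimension}

\begin{proof}[Proof of Proposition E]
Choose pairwise disjoint closed arcs $J_n\subset\dD\setminus E$, $n\ge1$, which accumulate exactly on $E$, and numbers $\omega_n>0$ with $2\sum_n\omega_n^\varepsilon\le1/2$. In each $J_n$, take two disjoint closed arcs $A_n,A_{-n}$ of equal length, spanning open half-planes $H_n,H_{-n}$. Let $g_n$ be the reflection in $\partial H_{-n}$ followed by the reflection in the diameter which exchanges the two arcs, and put $g_{-n}=g_n^{-1}$. Thus, $g_i$ maps the exterior of $H_{-i}$ onto $H_i$. By shrinking the two arcs about their centres, we arrange that
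\[
|g_i'|\le\omega_{|i|}\quad\text{on }A_i\cup(\dD\setminus J_{|i|}).
\]

Let $\Gamma$ be the group generated by the $g_n$. To each reduced word $g_{i_1}\cdots g_{i_k}$ we attach the arc $g_{i_1}\cdots g_{i_{k-1}}(A_{i_k})$. Since $|A_i|\le C\sqrt{\omega_{|i|}}$ can be made as small as we wish, we may also assume that $\sum_i|A_i|^\varepsilon\le1$. By the chain rule, the $\varepsilon$-th powers of the lengths of the arcs of generation $k$ then have sum at most $2^{1-k}$. In particular, nested arcs shrink to points. By the ping-pong argument, $\Gamma$ is a free Fuchsian group with fundamental domain $Q=\DD\setminus\bigcup_iH_i$. For $\xi\in E$, the chain rule and \eqref{eq-derivative} give
\[
4^{-\varepsilon}\sum_{\gamma\in\Gamma}(1-|\gamma(0)|^2)^\varepsilon\le\sum_{\gamma\in\Gamma}|\gamma'(\xi)|^\varepsilon\le\sum_{k\ge0}2^{-k},
\]
so $\delta\le\varepsilon$. We have $\overline Q\cap\Lambda=E$, and a point of $\dD$ outside $\Gamma(\overline Q)$ lies in arcs of every generation. Hence, $\HH^\varepsilon(\Lambda\setminus\Gamma(E))=0$.

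Paired sides of $Q$ are adjacent, so $\DD/\Gamma$ has genus zero. By Koebe's theorem it is conformally equivalent to a plane domain $\Omega$, whose boundary components correspond to its ends. For all but countably many $r<1$, the circle $\{|z|=r\}$ is tangent to no side, and for $r$ close to one it meets $Q$ in finitely many arcs. The side pairings preserve $|z|$. Each arc lying between two paired sides closes up to a curve around a funnel, and the other arcs join up to a single Jordan curve $\sigma_r$. As $r\to1$, these curves bound an exhaustion of $\Omega$. So, besides the funnels, $\Omega$ has exactly one boundary component $\Sigma$. It lies beyond all the curves $\sigma_r$, and the funnels accumulate on it.

Finally, if $\xi\in E$, then $R_\xi\subset Q$ and $\pi(r\xi)\in\sigma_r$. Hence, $\xi$ is escaping and associated to $\Sigma$, that is, $E\subset\Lambda_\Sigma$. Since $\Gamma$ is countable, $\dim\Lambda_\Sigma=\dim E$ whenever $\dim E\ge\varepsilon$.
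\end{proof}

If $\dim E>\varepsilon$ in this example, Theorem A(a) gives $\dim(\Lambda\cap(\pi^*)^{-1}(\Sigma))=\dim E$, which exceeds every local exponent. Thus, the polarity assumption cannot be removed from Theorem C or from Corollary D.

\end{document}
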